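\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\ty}{\infty}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\GG}{{\mathcal G}}
\newcommand{\KK}{{\mathcal K}}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\sS}{{\mathcal S}}
\newcommand{\VV}{{\mathcal V}}
\newcommand{\XX}{{\mathcal X}}
\newcommand{\lag}{\langle}
\newcommand{\rag}{\rangle}
\newcommand{\dd}{{\textup d}}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\SDiff}{SDiff}
\DeclareMathOperator{\lspan}{span}

\theoremstyle{plain}
\newtheorem*{mtheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
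\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of approximate controllability of Lagrangian
trajectories of the 3D Navier--Stokes system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Nersesyan's theorem that a finite-dimensional force
can approximately steer both the velocity and the particles of a viscous fluid
on the three-dimensional torus. We build an approximate solution by adding
short pulses to a prescribed path, and we solve the Navier--Stokes system only
once, at the end. The velocity then follows the path in $L^p_tH^k_x$ for any
$p<2$, so the statement about particles reduces to the Gronwall inequality. We
also correct the original statement. A fluid whose velocity has zero mean
cannot displace its centre of mass. This is the only obstruction, and three
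constant forces remove it.
\end{abstract}

\tableofcontents
\setcounter{section}{-1}

\section{Introduction}\label{s0}

Consider a viscous incompressible fluid on the torus $\T^3=\R^3/2\pi\Z^3$. Its
velocity $u$ and pressure $\mathsf p$ obey the Navier--Stokes (NS) system
\[
\p_tu-\nu\Delta u+\lag u,\nabla\rag u+\nabla\mathsf p=h+\eta,\qquad\diver u=0,
\]
in which $\nu>0$, the force $h$ is given, and $\eta$ is a control. Let $H$ be
the space of square-integrable divergence-free fields of zero mean, let $\Pi$
be the orthogonal projection onto it, and let $H^k_\sigma=H^k\cap H$. With
$L=-\Delta$ and $B(u)=\Pi(\lag u,\nabla\rag u)$, the Cauchy problem becomes
\begin{equation}\label{NS}
\dot u+\nu Lu+B(u)=h+\eta,\qquad u(0)=u_0 .
\end{equation}
The particles are carried by the flow $\phi^u_t$ of the equation
$\dot x=u(t,x)$. This flow lies in the group $\SDiff(\T^3)$ of
volume-preserving diffeomorphisms isotopic to the identity. Given a time $T$, a
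velocity $u_1$, a configuration $\psi\in\SDiff(\T^3)$, and $\e>0$, we look for
a control with values in a fixed finite-dimensional space such that
\begin{equation}\label{goal}
\|u(T)-u_1\|_{H^k}+\|\phi_T^u-\psi\|_{C^1}<\e .
\end{equation}

The Main Theorem of Nersesyan \cite{N15} states that, for a suitable
finite-dimensional space $E\subset H$, this is always possible. That statement
needs a correction. Lift $\psi$ to a map $\tilde\psi:\R^3\to\R^3$ and consider
the displacement of the centre of mass,
\begin{equation}\label{cm}
c(\psi):=\int_{\T^3}\bigl(\tilde\psi(x)-x\bigr)\,\dd x\mod 2\pi\Z^3 .
\end{equation}
This is the classical flux, or mass flow, invariant (see \cite{Fa80}). It
depends continuously on $\psi$ and vanishes for the flow of any velocity of
zero mean. Hence the translation by $(1,0,0)$, for example, cannot be
approached.\footnote{The difficulty enters \cite{N15} in Step~2 of the proof of
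Proposition~1.2, where a field whose mean need not vanish is approximated by
fields of zero mean. It affects Corollary~2.3 of that paper, but not
Theorem~2.2. Statement numbers refer to the arXiv version.} We prove the
assertion of \cite{N15} for all targets with $c(\psi)=0$, and for all targets
without exception if constant forces are allowed. Below $J_T=[0,T]$, and
$e_1,e_2,e_3$ is the standard basis of $\R^3$.

\begin{mtheorem}
Let $E\subset H$ be the $12$-dimensional space spanned by the fields
$e_j\cos x_i$ and $e_j\sin x_i$ with $i\neq j$. Let $\nu,T>0$, $k\ge3$,
$u_0,u_1\in H^k_\sigma$, $h\in L^2(J_T,H^{k-1}_\sigma)$, and
$\psi\in\SDiff(\T^3)$.
\begin{enumerate}
\item[(a)] If $c(\psi)=0$, then for every $\e>0$ there is
$\eta\in C^\ty(J_T,E)$ such that \eqref{NS} has a strong solution on $J_T$
satisfying \eqref{goal}.
\item[(b)] For arbitrary $\psi$, the same is true with
$\eta\in C^\ty(J_T,E\oplus\R^3)$, where $\R^3$ is the space of constant fields.
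\item[(c)] If $c(\psi)\ne0$ and $\e$ is small enough, then no $H$-valued
control achieves \eqref{goal}.
\end{enumerate}
\end{mtheorem}

The general form of the result is Theorem~\ref{T:main}. It holds for every
saturating space $E$ and shows that the velocity can follow any path in
$L^p(J_T,H^k)$, $p<2$. It contains the path-controllability theorem
\cite[Theorem~2.2]{N15}, where the path is followed in the weaker relaxation
norm $\sup_t\|\int_0^tu\,\dd s\|_{H^k}$. In Section~\ref{s4} we also recover
the saturating spaces of \cite{N15}: those associated with generators of
$\Z^3$, and the examples of dimensions $8$ and $6$.

\smallskip
The control of fluids through finitely many Fourier modes goes back to Agrachev
and Sarychev \cite{AS05,AS06} in two dimensions and to Shirikyan \cite{Sh06} in
three. The proof in \cite{N15} develops their method of convexification and
extension. Tracking in the relaxation norm has since been obtained for the 2D
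Euler system by Koike, Nersesyan, Rissel, and Tucsnak \cite{KNRT}, and studied
for finite-dimensional quadratic systems by Rissel and Tucsnak \cite{RT}. For
the control of the final state alone, two shorter routes are known. The first
uses large controls on short time intervals; see Glatt-Holtz, Herzog, and
Mattingly \cite{GHM}, and Nersesyan \cite{N21a} for parabolic equations. The
second is Nersesyan's linear test \cite{N21b}, which needs a larger control
space. Lagrangian controllability by means of boundary controls was studied by
Glass and Horsin \cite{GH10}.

\smallskip
Here is an outline of our argument. Put $\NN(v)=\dot v+\nu Lv+B(v)$. We seek a
path $v$, close to a prescribed one, for which $\NN(v)-h$ is almost $E$-valued.
Given a function $a(t)\ge0$, take a train of narrow pulses $\theta(t)$ such
that $\theta$ is small in $L^1$ and $\Theta(t)=\int_0^t(\theta^2-a)\,\dd s$ is
uniformly small. For a smooth field $\zeta$, expanding the square gives
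\begin{equation}\label{idea}
\NN\bigl(v+\theta\zeta-\Theta B(\zeta)\bigr)
=\NN(v)+\dot\theta\zeta+aB(\zeta)+\text{terms small in $L^1$ in time}.
\end{equation}
So, if we can supply forces in the direction $\zeta$, then an $L^1$-small
change of the path supplies the direction $B(\zeta)$ as well. When $E$ is
saturating, a dense set of directions is obtained in this way. The resulting
path is very large at some instants. This does no harm, because the energy
estimate that turns an approximate solution into a true one involves only
$\int_0^T\|v\|_{H^{k+1}}\dd t$.

No differential equation is solved during the induction on directions. We
therefore need neither the auxiliary system with two controls nor the semigroup
and compactness estimates of \cite{Sh06,N15}. The stability of flows in the
relaxation norm \cite[Lemma~1.1]{N15} is also unnecessary. In contrast with
\cite{N21a,N21b}, there is no small-time limit, and no concatenation of
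controls to reach the time~$T$.

The ingredients have the following origins. Pulses of height $\de^{-1/2}$ and
duration $\de$ underlie the scaling arguments of \cite{GHM,N21a}. The pair
$(\theta,\Theta)$ is the intermittent oscillation with a temporal corrector
that Cheskidov and Luo \cite{CL22} use in convex integration. The set $\sS$ in
Section~\ref{s3} is modelled on the saturation technique of Jurdjevic and Kupka
\cite{JK85}. Proposition~\ref{P:stab} is a robustness estimate of the kind
proved by Chernyshenko, Constantin, Robinson, and Titi \cite{CCRT}.
Section~\ref{s4} condenses the algebra of \cite[Section~4]{N15}, which was
preceded by \cite{Ro04,Sh06}; in particular, the idea of leaving a plane of
frequencies and returning to it comes from \cite{N15}. What we add is the use
of \eqref{idea} on approximate solutions, with a single stability estimate at
the end. Apart from textbook facts on ordinary differential equations, we rely
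only on the classical results recalled at the start of Section~\ref{s12}.

\subsection*{Notation}

The torus carries the Euclidean distance and the Lebesgue measure of total mass
one. We write $\lag\cdot,\cdot\rag$ and $|\cdot|$ for the Euclidean scalar
product and norm, $\Z^3_*=\Z^3\setminus\{0\}$, and $P_m$ for the orthogonal
projection of $\R^3$ onto $m^\bot$.

The Sobolev norm is $\|u\|_s^2=\sum_m(1+|m|^2)^s|u_m|^2$, where $u_m$ are the
Fourier coefficients, and $(\cdot,\cdot)_s$ is its scalar product. We put
\[
B(a,b)=\Pi(\lag a,\nabla\rag b),\qquad Q(a,b)=B(a,b)+B(b,a).
\]
The numbers $\nu,T>0$ and the integer $k\ge3$ are fixed. Constants $C$ may
depend on them.

As in \cite{N15}, $\psi\in\SDiff(\T^3)$ means that $\psi=I_T$ for a path
$I\in W^{1,\ty}(J_T,C^1)$ of orientation- and volume-preserving diffeomorphisms
with $I_0=\mathrm{id}$. If a continuous map $\psi:\T^3\to\T^3$ is homotopic to
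the identity, then $\tilde\psi(x)-x$ is periodic and is unique up to a vector
of $2\pi\Z^3$. Thus \eqref{cm} defines a point of $\T^3$.

\section{Preliminaries}\label{s1}

\subsection{Flows and the centre of mass}

A field $u\in L^1(J_T,C^1)$ generates a flow of $C^1$-diffeomorphisms
$\phi^u_t$. By Liouville's formula, this flow preserves volume if and only if
$\diver u=0$.

\begin{lemma}\label{L:flow}
The map $u\mapsto\phi^u$ is continuous from $L^1(J_T,C^1)$ to $C(J_T,C^1)$.
\end{lemma}

\begin{proof}
Let $u_n\to u$ in $L^1(J_T,C^1)$, and lift the flows to $\R^3$. The Gronwall
inequality shows that $\phi^{u_n}\to\phi^u$ uniformly. The differential
$D\phi^{u_n}_t$ solves $\dot Y=M_nY$, $Y(0)=\mathrm{Id}$, where
$M_n=Du_n(t,\phi_t^{u_n})$. Since $Du(t,\cdot)$ is uniformly continuous for
almost every $t$, dominated convergence gives $M_n\to Du(t,\phi^u_t)$ in
$L^1(J_T,C^0)$. A second application of the Gronwall inequality shows that
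$D\phi^{u_n}\to D\phi^u$ uniformly.
\end{proof}

\begin{lemma}\label{L:cm}
\textup{(i)} The map $c$ is continuous for the uniform distance. If
$u\in L^1(J_T,C^1)$ is divergence-free and has zero mean in $x$, then
$c(\phi_T^u)=0$.

\textup{(ii)} Every $\psi\in\SDiff(\T^3)$ equals $\phi^\varphi_T$ for some
divergence-free $\varphi\in L^1(J_T,C^1)$. If $c(\psi)=0$, then $\varphi$ can
be chosen with zero mean in $x$.
\end{lemma}

\begin{proof}
(i) Suppose that $\psi$ and $\psi'$ are at uniform distance $\rho<\pi$. By
connectedness, $\tilde\psi-\tilde\psi'$ stays within distance $\rho$ of a
single point of $2\pi\Z^3$. Hence $c(\psi)$ and $c(\psi')$ are at distance at
most $\rho$. Next, since $\phi_t^u$ preserves volume,
\[
\int_{\T^3}\bigl(\tilde\phi_T^u(x)-x\bigr)\dd x
=\int_0^T\!\!\int_{\T^3}u(t,\phi^u_t(x))\,\dd x\,\dd t
=\int_0^T\!\!\int_{\T^3}u\,\dd x\,\dd t=0 .
\]

(ii) Let $I$ be an isotopy from the identity to $\psi$. It is the flow of the
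field $\varphi(t)=(\p_tI_t)\circ I_t^{-1}$, which belongs to $L^\ty(J_T,C^1)$
and is divergence-free because $I_t$ preserves volume. Lift the isotopy so that
$\tilde I_0=\mathrm{id}$, and put
$\gamma(t)=\int_{\T^3}(\tilde I_t(x)-x)\,\dd x$. The mean of $\varphi(t)$ is
$\dot\gamma(t)$. If $c(\psi)=0$, then $\gamma(T)\in2\pi\Z^3$. In that case
$I_t-\gamma(t)$ is another isotopy from the identity to $\psi$, and its
velocity has zero mean.
\end{proof}

\subsection{Strong solutions near an approximate solution}\label{s12}

We use two classical facts (see \cite{Ka72}, \cite{CF88}, and
\cite[Chapter~17]{Ta96}). The first is the pair of estimates
\begin{align}
\|B(a,b)\|_s&\le C\|a\|_s\|b\|_{s+1}, &&s\ge2,\label{B1}\\
|(B(a,b),b)_k|&\le C\|a\|_k\|b\|_k^2, &&a\in H^k_\sigma,\ b\in H^{k+1}_\sigma.
\label{B2}
\end{align}
The second is local well-posedness. For $u_0\in H^k_\sigma$ and
$f\in L^2(J_T,H^{k-1}_\sigma)$, the problem
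\begin{equation}\label{NSf}
\NN(u):=\dot u+\nu Lu+B(u)=f,\qquad u(0)=u_0,
\end{equation}
has a unique maximal strong solution. Either this solution belongs to
\[
\XX_T:=C(J_T,H^k_\sigma)\cap L^2(J_T,H^{k+1}_\sigma),
\]
or there is $T_*\le T$ such that it belongs to $\XX_\tau$ for all $\tau<T_*$
and $\|u(t)\|_k\to\ty$ as $t\to T_*$. (This is the contraction principle,
combined with \eqref{B1} for $s=k-1$.)

Errors in the equation will be measured in the space
\[
Z:=L^1(J_T,H^k_\sigma)+L^2(J_T,H^{k-1}_\sigma),
\]
with the norm
$\|g\|_Z=\inf_{g=g_1+g_2}\bigl(\|g_1\|_{L^1(J_T,H^k)}
+\|g_2\|_{L^2(J_T,H^{k-1})}\bigr)$.
Note that $L^2(J_T,H^{k-1}_\sigma)$ is dense in $Z$.

\begin{proposition}\label{P:stab}
For every $M>0$ there are $\de_M,C_M>0$ with the following property. Let
$\de\le\de_M$, and let $v\in C^1(J_T,H^{k+1}_\sigma)$, $u_0\in H^k_\sigma$, and
$f\in L^2(J_T,H^{k-1}_\sigma)$ satisfy
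\[
\|v\|_{L^1(J_T,H^{k+1})}\le M,\qquad\|u_0-v(0)\|_k<\de,\qquad
\|f-\NN(v)\|_Z<\de .
\]
Then \eqref{NSf} has a solution $u\in\XX_T$, and
$\|u-v\|_{C(J_T,H^k)}^2\le C_M\de$.
\end{proposition}

\begin{proof}
Let $\de<1$. Write $f-\NN(v)=g_1+g_2$, where the norms of $g_1$ in
$L^1(J_T,H^k)$ and of $g_2$ in $L^2(J_T,H^{k-1})$ are less than $\de$. If $u$
is the maximal solution, then $r=u-v$ satisfies
\[
\dot r+\nu Lr+B(v+r,r)+B(r,v)=g_1+g_2 .
\]
Take the scalar product with $r$ in $H^k$, and use \eqref{B1}, \eqref{B2}, and
the identity $(Lr,r)_k=\|r\|_{k+1}^2-\|r\|_k^2$. As long as $\|r\|_k\le1$, we
obtain
\[
\frac12\frac{\dd}{\dd t}\|r\|_k^2+\nu\|r\|_{k+1}^2
\le C(1+\|v\|_{k+1})\|r\|_k^2+\|g_1\|_k+\|g_2\|_{k-1}\|r\|_{k+1}.
\]
The last term is at most $\nu\|r\|^2_{k+1}+C\|g_2\|_{k-1}^2$. The Gronwall
inequality now gives $\|r\|_k^2\le Ce^{C(T+M)}\de=:C_M\de$. If $C_M\de<1$, then
$\|r\|_k$ never reaches $1$. So $u$ does not blow up, and the bound holds on
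all of $J_T$.
\end{proof}

\section{Controllability of the velocity and of the flow}\label{s2}

We first recall the saturation condition of \cite{AS06,Sh06,N15}. Let $E$ be a
finite-dimensional subspace of $H^{k+1}_\sigma$. The fields
\begin{equation}\label{cone}
\xi+B(\zeta^1)+\dots+B(\zeta^l),\qquad l\ge0,\quad\xi,\zeta^i\in E,
\end{equation}
form a convex cone. Denote by $\FF(E)$ the largest subspace of
$H^{k+1}_\sigma$ contained in this cone. In other words, a field
$g\in H^{k+1}_\sigma$ belongs to $\FF(E)$ when both $g$ and $-g$ have the form
\eqref{cone}. Put
\[
E_0=E,\qquad E_{j+1}=\FF(E_j)\supset E_j,\qquad E_\ty=\bigcup_{j\ge0}E_j .
\]
The space $E$ is called \emph{saturating} if $E_\ty$ is dense in
$H^{k-1}_\sigma$.

\begin{theorem}\label{T:main}
Let $E$ be saturating, $h\in L^2(J_T,H^{k-1}_\sigma)$, and $1\le p<2$. For any
$u_0,u_1\in H^k_\sigma$, $\varphi\in L^p(J_T,H^k_\sigma)$, and $\e>0$, there is
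$\eta\in C^\ty(J_T,E)$ such that \eqref{NS} has a solution $u\in\XX_T$ with
\begin{equation}\label{main}
\|u(T)-u_1\|_k+\|u-\varphi\|_{L^p(J_T,H^k)}
+\|\phi^u-\phi^\varphi\|_{C(J_T,C^1)}<\e .
\end{equation}
\end{theorem}

The relaxation norm is bounded by the norm of $L^1(J_T,H^k)$. Therefore
Theorem~2.2 of \cite{N15} follows by taking $p=1$, $u_0=\varphi(0)$, and
$u_1=\varphi(T)$.

\begin{corollary}\label{C:main}
Assertions \textup{(a)} and \textup{(b)} of the Main Theorem hold for every
saturating space $E$.
\end{corollary}

Both results come from the following density theorem, which is proved in
Section~\ref{s3}. It does not involve solutions of the NS system.

\begin{theorem}\label{T:dense}
Let $E$ be saturating, $1\le p<2$, and $v_0,v_1\in H^{k+1}_\sigma$. Let $\VV$
be the set of paths $v\in C^1(J_T,H^{k+1}_\sigma)$ with $v(0)=v_0$ and
$v(T)=v_1$. Then the pairs
\begin{equation}\label{pairs}
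\bigl(v,\ \NN(v)-\eta\bigr),\qquad v\in\VV,\quad\eta\in C^\ty(J_T,E),
\end{equation}
are dense in $L^p(J_T,H^{k+1}_\sigma)\times Z$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{T:main}]
By Lemma~\ref{L:flow} and the embedding $H^k\subset C^1$, it suffices to make
the first two terms of \eqref{main} arbitrarily small. In doing so we may
assume, by density, that $\varphi\in L^p(J_T,H^{k+1}_\sigma)$. Put
$M=\|\varphi\|_{L^1(J_T,H^{k+1})}+1$.

Given $\de>0$, choose $v_0,v_1\in H^{k+1}_\sigma$ with $\|v_i-u_i\|_k<\de$.
Theorem~\ref{T:dense} provides $v\in\VV$ and $\eta\in C^\ty(J_T,E)$ such that
\[
\|v-\varphi\|_{L^p(J_T,H^{k+1})}<\de,\qquad\|\NN(v)-\eta-h\|_Z<\de .
\]
For small $\de$, Proposition~\ref{P:stab} applies with $f=h+\eta$. It gives a
solution $u\in\XX_T$ of \eqref{NS} with
$\|u-v\|^2_{C(J_T,H^k)}\le C_M\de$. Since $M$ does not depend on $\de$, both
terms tend to zero with $\de$.
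\end{proof}

\begin{proof}[Proof of Corollary \ref{C:main}]
(a) By Lemma~\ref{L:cm}(ii), $\psi$ is the time-$T$ map of a divergence-free
field in $L^1(J_T,C^1)$ with zero mean. Mollifying this field in $x$ and using
Lemma~\ref{L:flow}, we get $\varphi\in L^1(J_T,H^k_\sigma)$ with
$\|\phi_T^\varphi-\psi\|_{C^1}<\e/2$. Now apply Theorem~\ref{T:main} with $p=1$
and with $\e/2$ in place of $\e$.

(b) The zero-mean condition is used neither in Section~\ref{s12} nor in the
proofs of Theorems~\ref{T:main} and~\ref{T:dense}. These results therefore
remain true, with the same proofs, if $H$ is replaced by the space
$H\oplus\R^3$ of all divergence-free fields in $L^2$. In that setting
$E\oplus\R^3$ is saturating, because $(E\oplus\R^3)_j\supset E_j\oplus\R^3$ for
all $j$. The proof of (a) then applies to every $\psi\in\SDiff(\T^3)$.
\end{proof}

Assertion (c) of the Main Theorem follows from Lemma~\ref{L:cm}(i), since an
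$H$-valued control keeps the mean of $u$ equal to zero. In Section~\ref{s4} we
check that the $12$-dimensional space in the Main Theorem is saturating.

\begin{remark}
Theorem~\ref{T:main} fails for $p=2$. Take $h=0$ and a non-zero trigonometric
polynomial $g\in H$ orthogonal to $E$. Every solution with an $E$-valued
control satisfies
\[
\frac{\dd}{\dd t}(u,g)_0+\nu(u,Lg)_0-(B(u,g),u)_0=0 .
\]
This identity, understood in the sense of distributions, is preserved under
limits in $L^2(J_T,H)$. The constant path $u\equiv g$ does not satisfy it.
\end{remark}

\section{Proof of Theorem \ref{T:dense}}\label{s3}

\emph{Step 1.} Let $\GG$ be the closure of the set of pairs \eqref{pairs} in
$L^p(J_T,H^{k+1}_\sigma)\times Z$, and let
\[
\sS:=\{f\in Z:\ \GG+(0,f)\subset\GG\}.
\]
The set $\sS$ is closed, is stable under addition, and contains
$C^\ty(J_T,E)$. Moreover,
\begin{equation}\label{crit}
\text{if $(v,\NN(v)+f)\in\GG$ for all $v\in\VV$, then $f\in\sS$.}
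\end{equation}
Indeed, subtracting $\eta\in C^\ty(J_T,E)$ from the second component, we see
that translation by $(0,f)$ sends all the pairs \eqref{pairs} into $\GG$. It
then sends their closure into $\GG$ as well.

It is enough to prove that $\sS=Z$. For then $\GG$ contains $\VV\times Z$, and
$\VV$ is dense in $L^p(J_T,H^{k+1}_\sigma)$. To this end, we introduce the
vector space
\[
W:=\{g\in H^{k+1}_\sigma:\ ag\in\sS\ \text{ for all }a\in C^\ty(J_T,\R)\}
\supset E .
\]

\smallskip
\emph{Step 2.} We claim that
\begin{equation}\label{key}
aB(\zeta)\in\sS\qquad
\text{for all $\zeta\in W$ and all non-negative $a\in C^\ty(J_T,\R)$.}
\end{equation}
Divide $J_T$ into $n$ equal intervals. Inside each interval $I$, choose a
smooth bump supported in an open subinterval of length $T/n^2$, normalised so
that the integral of its square is $\int_Ia\,\dd t$. Let $\theta_n$ be the sum
of these bumps, and let
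\[
\Theta_n(t)=\int_0^t(\theta_n^2-a)\,\dd s .
\]
Both functions vanish at the points of the partition, in particular at $0$ and
$T$. The support of $\theta_n$ has measure at most $T/n$. Using the H\"older
inequality for the second relation, we get
\begin{equation}\label{theta}
\|\theta_n\|_{L^2}^2=\|a\|_{L^1},\qquad
\|\theta_n\|_{L^1}+\|\theta_n\|_{L^p}\to0,\qquad
\|\Theta_n\|_{L^\ty}\le\frac Tn\|a\|_{L^\ty}.
\end{equation}
By \eqref{B1}, $B(\zeta)\in H^k_\sigma$. Let $b_n$ be its Fourier truncation to
the frequencies $|m|\le\sqrt n$.\footnote{The truncation only serves to cover
non-smooth spaces $E$. If $\zeta$ is a trigonometric polynomial, then
$b_n=B(\zeta)$ for large $n$.} Then $b_n\to B(\zeta)$ in $H^k$ and
$\|b_n\|_{k+1}=O(\sqrt n)$, so that
\[
w_n:=\Theta_nb_n\to0\quad\text{in }C(J_T,H^{k+1}).
\]
Now fix $v\in\VV$ and put
\[
v^n:=v+\theta_n\zeta-w_n .
\]
Then $v^n\in\VV$, and $v^n\to v$ in $L^p(J_T,H^{k+1})$. Since
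$\dot w_n=(\theta_n^2-a)b_n$, expanding $B(v^n)$ gives
\begin{align*}
\NN(v^n)-\dot\theta_n\zeta-\NN(v)-aB(\zeta)
&=(\theta_n^2-a)\bigl(B(\zeta)-b_n\bigr)+\theta_nQ(v-w_n,\zeta)\\
&\quad+\bigl[B(v-w_n)-B(v)-\nu Lw_n\bigr]+\nu\theta_nL\zeta .
\end{align*}
Each of the four terms on the right tends to zero in $Z$. By \eqref{theta} and
\eqref{B1}, the first two tend to zero in $L^1(J_T,H^k)$, and the third tends
to zero in $C(J_T,H^{k-1})$. As for the fourth, for any $g\in H^k_\sigma$ we
have
\[
\|\theta_nL\zeta\|_Z\le\|\theta_n\|_{L^1}\|g\|_k
+\|a\|_{L^1}^{1/2}\|L\zeta-g\|_{k-1},
\]
and $g$ can be taken arbitrarily close to $L\zeta$ in $H^{k-1}$.

Since $\zeta\in W$, we have $-\dot\theta_n\zeta\in\sS$, and hence
$(v^n,\NN(v^n)-\dot\theta_n\zeta)\in\GG$. Letting $n\to\ty$, we find that
$(v,\NN(v)+aB(\zeta))\in\GG$. In view of \eqref{crit}, this proves \eqref{key}.

\smallskip
\emph{Step 3.} Suppose that $E_j\subset W$, and let $g\in E_{j+1}$. Both $g$
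and $-g$ have the form \eqref{cone} with $\xi,\zeta^i\in W$. By \eqref{key} and
the additivity of $\sS$, we have $\pm ag\in\sS$ for every smooth $a\ge0$. Every
smooth function on $J_T$ is a difference of two non-negative ones, so $g\in W$.
By induction, $E_\ty\subset W$.

Thus $\sS$ contains all finite sums $\sum_ia_ig_i$ with
$a_i\in C^\ty(J_T,\R)$ and $g_i\in E_\ty$. As $E$ is saturating, these sums are
dense in $L^2(J_T,H^{k-1}_\sigma)$, and hence in $Z$. Since $\sS$ is closed,
$\sS=Z$. \qed

\section{Examples of saturating spaces}\label{s4}

\subsection{Generators of $\Z^3$}

Let $E\subset H$ be a finite-dimensional space of trigonometric polynomials.
For $m\in\Z^3_*$, consider the vector space
\[
A_m=A_{-m}:=\{a\in m^\bot:\ a\cos\lag m,x\rag,\ a\sin\lag m,x\rag\in E_\ty\}.
\]
We call $m$ \emph{full} if $A_m=m^\bot$. If all $m\in\Z^3_*$ are full, then $E$
is saturating for every $k$.

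\begin{lemma}\label{L:alg}
Let $m,n,m+n\in\Z^3_*$ and $a\in A_m$.
\begin{enumerate}
\item[(i)] If $b\in A_n$, then
$P_{m+n}(\lag a,n\rag b+\lag b,m\rag a)\in A_{m+n}$.
\item[(ii)] If $n$ is full and $\lag a,n\rag\ne0$, then $m\times n\in A_{m+n}$.
If in addition $|m|\ne|n|$, then $m+n$ is full.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $U$ be the real or imaginary part of $ae^{i\lag m,x\rag}$, and let $V$
be the real or imaginary part of $be^{i\lag n,x\rag}$. Then $B(U)=B(V)=0$, so
$\pm Q(U,V)=B(U\pm V)$, and therefore $Q(U,V)\in E_\ty$. By bilinearity,
$E_\ty$ contains the real and imaginary parts of
\[
Q\bigl(ae^{i\lag m,x\rag},be^{i\lag n,x\rag}\bigr)
=iP_{m+n}\bigl(\lag a,n\rag b+\lag b,m\rag a\bigr)e^{i\lag m+n,x\rag}.
\]

(ii) The linear map $b\mapsto\lag a,n\rag b+\lag b,m\rag a$ sends $n^\bot$ into
$(m-n)^\bot$. It is injective: if the image of $b$ is zero, then the scalar
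product with $n$ gives $\lag b,m\rag=0$, whence $b=0$. Since
$\lag a,n\rag\neq0$ forces $m\ne n$, the map is onto the plane $(m-n)^\bot$. By
(i), $A_{m+n}$ contains the projection of this plane onto $(m+n)^\bot$. This
projection contains $m\times n$. It is all of $(m+n)^\bot$ when
$\lag m+n,m-n\rag\ne0$, that is, when $|m|\neq|n|$.
\end{proof}

For a finite set $\KK\subset\Z^3_*$, put
\[
E(\KK):=\lspan\{a\cos\lag m,x\rag,\ a\sin\lag m,x\rag:\
m\in\KK,\ a\in m^\bot\}.
\]

\begin{theorem}\label{T:sat}
If the full vectors generate the group $\Z^3$, then $E$ is saturating. The
space $E(\KK)$ is saturating if and only if $\KK$ generates $\Z^3$.
\end{theorem}

\begin{proof}
For the first assertion, it suffices to show that $s=m+n$ is full whenever $m$
and $n$ are full and $s\ne0$.

\smallskip
\emph{Step 1.} Suppose that $m$ and $n$ are not parallel, and put
$d=m\times n$. Some $a\in m^\bot$ satisfies $\lag a,n\rag\ne0$, so
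Lemma~\ref{L:alg}(ii) shows that $d\in A_q$ for each of the three vectors
$q\in\{m,m+n,m-n\}$. Let $R$ be the set of full vectors $r$ with
$\lag d,r\rag\ne0$. It is symmetric, and it is non-empty because the full
vectors span $\R^3$. Lemma~\ref{L:alg}(ii) with $a=d$ gives, for these three
vectors~$q$,
\begin{equation}\label{move}
r\in R,\quad|r|\ne|q|\quad\Longrightarrow\quad r\pm q\in R .
\end{equation}

There is $r\in R$ with $|r|\ne|s|$. Indeed, suppose that $r\in R$ and
$|r|=|s|$. The three vectors $q$ do not all have the same length, since
$|m+n|^2+|m-n|^2>2|m|^2$. So \eqref{move} applies to one of them, and one of
the vectors $r\pm q$ is longer than $r$.

Take such an $r$, with its sign chosen so that $\lag r,s\rag\ge0$. By
\eqref{move}, $r+s$ is full. The full vectors $r+s$ and $-r$ are not parallel,
and $|r+s|>|r|$. By Lemma~\ref{L:alg}(ii), their sum $s$ is full.

\smallskip
\emph{Step 2.} If $m$ and $n$ are parallel, take a full vector $r$ not parallel
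to them. Three applications of Step~1 show that $m+r$, then $(m+r)+n$, and
finally $(m+r+n)-r=s$ are full.

\smallskip
\emph{Step 3.} For $E=E(\KK)$, all vectors of $\KK$ are full, which gives the
``if'' part. Conversely, the frequencies of all fields in $E_\ty$ lie in the
subgroup generated by $\KK$. So $E_\ty$ is not dense when this subgroup is
proper.
\end{proof}

The space in the Main Theorem is $E(\{e_1,e_2,e_3\})$. Hence the Main Theorem
is proved.

\subsection{Two smaller spaces}

For completeness, we derive the two remaining examples of \cite{N15} from
Lemma~\ref{L:alg}. By Theorem~\ref{T:sat}, it is enough to check in each case
that $e_1,e_2,e_3$ are full.

\smallskip
\emph{A force in one direction.} Let $E$ be the $8$-dimensional space spanned
by $\Pi(e_3\cos\lag m,x\rag)$ and $\Pi(e_3\sin\lag m,x\rag)$ with
$m\in\{e_1,e_2,e_1+e_3,e_2+e_3\}$. For $i=1,2$, take $m=e_i+e_3$ and
$a=e_3-e_i\in A_m$. Part (i) of the lemma, with $n=-e_i$ and $b=e_3$, gives
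$e_i\in A_{e_3}$. Thus $e_3$ is full. Part (ii), with $n=-e_3$, then shows that
$e_i$ is full.

\smallskip
\emph{Six controls.} Let $E$ be spanned by $a\cos\lag m,x\rag$ and
$a\sin\lag m,x\rag$, where $(m,a)$ is one of the pairs
\[
(e_1+e_3,\ e_2),\qquad(e_2+e_3,\ e_3-e_2),\qquad(e_3,\ e_1).
\]
This is the image under $\Pi$ of the $6$-dimensional space in \cite{N15}. Apply
part (i) to the differences of these three frequencies. With $m=e_1-e_2$ and
$a=e_1+e_2-e_3$, we get
\[
e_2\in A_{e_1},\qquad e_1\in A_{e_2},\qquad a\in A_m .
\]
One more application, with $n=e_2$ and $b=e_1$, gives $e_2-e_3\in A_{e_1}$. So
$e_1$ is full. Part (ii), with the same $m,a$ and with $n=-e_1$, shows that
$e_2$ is full. Finally, part (ii) with the second pair above and $n=-e_2$ shows
that $e_3$ is full.

\end{document}
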